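# Conformal blocks and the Rogers–Schur–Ramanujan polynomial identities of the M(p,p′) minimal models

Claude

*Autonomous unpublished manuscript*

**Abstract**

We lift the Bose/Fermi polynomial identities of the minimal model $M(p,p')$, $p\ge3$, from generating functions to vector spaces. The conformal blocks with $L$ insertions of $\phi_{1,2}$ define a finite-dimensional graded quotient of each irreducible module. We prove that its graded dimension is the bosonic polynomial of Forrester and Baxter. For all labels $r,s$ and a suitable boundary state, we construct a quasi-particle basis of this quotient, which is counted term by term by a fermionic polynomial. As $L\to\infty$ this gives a fermionic basis of every irreducible module of the model.

## 1. Introduction

An identity of Rogers–Schur–Ramanujan type equates an alternating (bosonic) series with a positive (fermionic) one. Such identities are often proved through polynomial analogues. For the minimal model $M(p,p')$ the bosonic polynomials are those of Forrester and Baxter [1],

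$$
B_{r,s}(L,b)=\sum_{n\in\mathbb Z}\left(q^{n(npp'+rp'-sp)}{L\brack \frac{L+s-b}2-np'}-q^{(np+r)(np'+s)}{L\brack \frac{L-s-b}2-np'}\right). \tag{1.1}
$$

Here $L\equiv s-b \pmod 2$, and the $q$-binomial ${a\brack c}$ is zero unless $0\le c\le a$. As $L\to\infty$, (1.1) tends to the normalized character $\chi_{r,s}$ of the irreducible Virasoro module $M_{r,s}$ [2].

Berkovich, McCoy and Schilling [3] expressed (1.1) and its limit as fermionic sums when $s$ or $p'-s$ is a Takahashi length, for several classes of $b$. Welsh [4] treated all labels. These theorems are equalities of generating functions. They do not provide a space whose dimension the polynomials measure, or vectors that the quasi particles create.

At $L=\infty$ such vectors are known in special cases.

- For $p=2$, bases of Virasoro modes were given in [5].
- Feigin, Jimbo, Miwa, Mukhin and Takeyama constructed bases from the modes of $\phi_{2,1}$ for $p'<2p$ [6]. They conjectured one for $p'>2p$, $s=1$, and proved it for $p=3$ [7].
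- For $p=3$, Jacob and Mathieu [8] proposed bases that combine Virasoro and $\phi_{2,1}$ modes.

Similar generators, and their coinvariants, appear for the logarithmic $(1,p)$ models in [9].

In this paper we work at finite $L$, for all coprime $3\le p<p'$. We filter a space of conformal blocks by level, as Feigin and Loktev [10] did for current algebras. Theorem 1 says that its graded dimension is (1.1), and it turns the bosonic recursion relations into a recursion for bases. Theorem 2 gives a quasi-particle basis for all $r,s$ and $b=\lceil rp'/p\rceil$. The polynomial and character identities follow by taking graded dimensions. No fermionic formula from [3] or [4] is used.

Sec. 2 collects the facts we quote, and sec. 3 states the results. Theorem 1 is proved in sec. 4. In sec. 5 we study products of two fields, and in sec. 6 we count the proposed basis at $q=1$. Theorem 2 is proved in sec. 7. We close in sec. 8 with the cases that are not covered.

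## 2. Summary of the formalism of degenerate primary fields

Throughout, $3\le p<p'$ are coprime, and

$$
t=\frac{p'}p,\qquad k=\lfloor t\rfloor-1,\qquad g=t-k-1\in(0,1),\qquad \Delta_{r,s}=\frac{(rt-s)^2-(t-1)^2}{4t}.
$$

We write $\Delta=\Delta_{2,1}=(3t-2)/4$. Note that $rt\notin\mathbb Z$ for $1\le r\le p-1$. In particular $t,2t\notin\mathbb Z$. With $\theta=rt-s$ and $\epsilon=\pm1$ we have

$$
\Delta_{r+\epsilon,s}-\Delta_{r,s}=t/4+\epsilon\theta/2. \tag{2.1}
$$

For $1\le r<p$ and $1\le s<p'$, the module $M_{r,s}$ has highest weight vector $|r,s\rangle$, with dual $\langle r,s|$. The *level* is the eigenvalue of $L_0-\Delta_{r,s}$. Unless stated otherwise, vectors and functionals are homogeneous, so they belong to one level of one module.

**The fields** ([11], [12], and [6, sec. 2.1]). Whenever both modules exist, the field $\phi_{2,1}$ has a component from $M_{r,s}$ to $M_{r+\epsilon,s}$,

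$$
\phi^\epsilon(z)=z^{\Delta_{r+\epsilon,s}-\Delta_{r,s}-\Delta}\sum_{i\in\mathbb Z}\phi^\epsilon_i z^i .
$$

The mode $\phi_i^\epsilon$ raises the level by $i$, and $\phi_0^\epsilon|r,s\rangle=|r+\epsilon,s\rangle$. Moreover

$$
[L_n,\phi^\epsilon(z)]=z^n\bigl(z\partial_z+(n+1)\Delta\bigr)\phi^\epsilon(z), \tag{2.2}
$$

$$
z^2\partial_z^2\phi^\epsilon(z)=t\sum_{n\ge2}z^nL_{-n}\,\phi^\epsilon(z)+t\,\phi^\epsilon(z)\sum_{n\ge-1}z^{-n}L_n . \tag{2.3}
$$

The field $\phi_{1,2}$ has components $\psi^\eta(w)$ from $M_{r,s}$ to $M_{r,s+\eta}$. They are normalized in the same way and satisfy (2.2) with $\Delta_{1,2}$ in place of $\Delta$.

Applied to $|r,s\rangle$, (2.3) shows that the vectors $\omega_i=\phi^\epsilon_i|r,s\rangle$ satisfy

$$
i(i+\epsilon\theta)\,\omega_i=t\sum_{n=1}^iL_{-n}\omega_{i-n}. \tag{2.4}
$$

**Products of two fields** [6, sec. 2.1]. Let $\mathcal D$ be the graded algebra generated by the symmetric Laurent polynomials in $z_1,z_2$ and the operators

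$$
\ell_n=\sum_{c=1,2}z_c^n\bigl(z_c\partial_{z_c}+(n+1)\Delta\bigr).
$$

By (2.2), each matrix element $f(\phi^{\epsilon_2}(z_2)\phi^{\epsilon_1}(z_1)v)$ with $v\in M_{r,s}$ is obtained from the one between highest weight vectors by applying a homogeneous $D\in\mathcal D$. The operator $D$ depends only on $f$ and $v$.

For $\epsilon_1=\epsilon_2$, the highest weight matrix element is $(z_2-z_1)^{t/2}$ times a power of $z_1z_2$. For $\epsilon_1=-\epsilon_2=\epsilon$, it is

$$
G^{r,s}_\epsilon=(z_1z_2)^{-\Delta}x^{t/4+\epsilon\theta/2}(1-x)^{t/2}\,{}_2F_1(t,t+\epsilon\theta;1+\epsilon\theta;x),\qquad x=z_1/z_2. \tag{2.5}
$$

If $r-\epsilon\in\{0,p\}$, this is $(z_2-z_1)^{-2\Delta}$ times a power of $z_1z_2$ and a symmetric polynomial.

We use (2.5) for both signs, even when $r+\epsilon\in\{0,p\}$. On $z_1z_2=1$ the two functions span the solutions of a Riemann equation. Its exponents are $t/4\pm\theta/2$ at both $0$ and $\infty$, and $-2\Delta,\ t/2$ at $1$. It is therefore invariant under $x\to1/x$.

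**The operator product.** Near $z_1=z_2$, each $DG_\epsilon$ splits uniquely into holomorphic multiples of $(z_2-z_1)^{-2\Delta}$ and $(z_2-z_1)^{t/2}$. We call the first summand its *identity part*. By the associativity of intertwining operators [13], the identity part of $f(\phi^{-\epsilon}(z_2)\phi^\epsilon(z_1)v)$ is

$$
\frac{\Gamma(1+\epsilon\theta)\Gamma(2t-1)}{\Gamma(t)\Gamma(t+\epsilon\theta)}\sum_{i\ge0}(z_2-z_1)^{i-2\Delta}f\bigl(Y(\omega_i,z_1)v\bigr),\qquad \omega_i=\phi^-_i|2,1\rangle . \tag{2.6}
$$

Here $Y$ is the action of the vertex algebra $M_{1,1}$. The constant is read off from (2.5) by Gauss's connection formula.

**Singular vectors.** In $M_{1,s}\cong M_{p-1,p'-s}$, the vector $L_{-1}^s|1,s\rangle$ is a combination of products of fewer than $s$ Virasoro modes applied to $|1,s\rangle$ [14].

## 3. Summary of results

**A. The bosonic side**

Fix $1\le s,b<p'$ and $L\ge0$ with $L\equiv s-b\pmod2$, and put

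$$
A_\pm=\tfrac12\bigl(L\pm(s-b)\bigr).
$$

A *path* is a sequence $\gamma=(\gamma_0=s,\gamma_1,\dots,\gamma_L=b)$ in $\{1,\dots,p'-1\}$ with steps $\pm1$. By the reflection principle, the number of paths is the value of (1.1) at $q=1$.

Each path selects components of $\psi$, and so defines a conformal block

$$
\pi_r^{L,b}(v)_\gamma=\langle r,b|\,\psi(w_L)\cdots\psi(w_1)\,v\rangle,\qquad v\in M_{r,s}.
$$

The $w_i$ are indeterminates. The blocks lie in the ring $\mathcal R(w_1,\dots,w_L)$ obtained from $\mathbb C[[w_1/w_2,\dots,w_{L-1}/w_L]]$ by adjoining all rational powers of the $w_i$. Let $\mathbb K$ be its field of fractions.

Let $V_N$ be the $\mathbb K$-span of the vectors $\pi_r^{L,b}(v)\in\mathbb K^{\{\text{paths}\}}$ with $v$ of level at most $N$. Define

$$
C_{r,s}(L,b)=\bigoplus_N V_N/V_{N-1}.
$$

This is a finite-dimensional graded quotient of $\mathbb K\otimes M_{r,s}$.

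Call $(r,b)$ *allowed* if

$$
1\le r\le p-1,\qquad 0\le b-r\le p'-p, \tag{3.1}
$$

where for $p'-p\ge2$ we exclude the two pairs $(1,p'-p+1)$ and $(p-1,p-1)$. All pairs with $1\le r\le p-1$ that occur in the identities of [3] are allowed. So are all pairs with $1\le r\le p-1$ and $|b-rt|<1$.

**Theorem 1.** *Let $(r,b)$ be allowed, and let $s$ and $L$ be arbitrary.*

*(a) The graded dimension of $C_{r,s}(L,b)$ is $B_{r,s}(L,b)$.*

*(b) Let $L\ge1$. Choose $\epsilon$ so that $(r,b+\epsilon)$ is allowed, and $(r-\epsilon,b-\epsilon)$ is allowed or equals $(0,0)$ or $(p,p')$. At least one sign qualifies. Suppose that $\mathcal B\subset M_{r,s}$ gives a basis of $C_{r,s}(L-1,b+\epsilon)$, and that $\mathcal B'\subset M_{r-\epsilon,s}$ gives a basis of $C_{r-\epsilon,s}(L-1,b-\epsilon)$. Take $\mathcal B'=\emptyset$ if $r-\epsilon\in\{0,p\}$. Then $\mathcal B\cup\phi^\epsilon_{A_\epsilon}\mathcal B'$ gives a basis of $C_{r,s}(L,b)$.*

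**B. The fermionic side**

The quasi particles of type $\alpha=1,\dots,k$ are created by the operators $U^{(\alpha)}_e$, where

$$
U(u)=\sum_{n\ge1}L_{-n}u^n,\qquad U(u)^\alpha=\sum_eU^{(\alpha)}_eu^e .
$$

One further type is created by the modes of $\phi$.

The label $s$ enters through the integers

$$
j=\lfloor s/t\rfloor,\qquad a_{j+1}=s-\lceil jt\rceil,\qquad a_j=k+1-a_{j+1},\qquad a_h=0\ \ (h\ne j,j+1).
$$

Each $a_h$ lies between $0$ and $k+1$. We call $|h,s\rangle$ a *generator* if $1\le h\le p-1$ and $a_h\ge1$. If $j=0$ then $a_1=s$, and if $j=p-1$ then $a_{p-1}=p'-s$. Hence there are always one or two generators.

A *configuration* consists of the following data.

- Heights $\mathbf h=(h_0,\dots,h_m=r)$ in $\{1,\dots,p-1\}$, with $m\ge0$ and steps $\epsilon_c=h_c-h_{c-1}=\pm1$, such that $|h_0,s\rangle$ is a generator.
- A partition $\nu=(\nu_1\ge\dots\ge\nu_J)$ with parts at most $k$. We write $l=|\nu|$.
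- Integers $\rho_1,\dots,\rho_J$ and $i_1,\dots,i_m$.

With $(y)_+=\max(y,0)$, its vector is

$$
\phi^{\epsilon_m}_{i_m}\cdots\phi^{\epsilon_1}_{i_1}\,U^{(\nu_1)}_{e_1}\cdots U^{(\nu_J)}_{e_J}|h_0,s\rangle,\qquad e_c=(2c-1)\nu_c+(\nu_c+1-a_{h_0})_++\rho_c. \tag{3.2}
$$

Define

$$
P_\alpha=L-2\sum_c\min(\alpha,\nu_c)-\alpha m-(\alpha+1-a_{h_0})_+ , \tag{3.3}
$$

$$
H_c=\begin{cases}0&\text{if }\epsilon_{c+1}=\epsilon_c,\\ k+1+\lceil\epsilon_c(h_{c-1}t-s)\rceil&\text{if }\epsilon_{c+1}=-\epsilon_c.\end{cases}
$$

The configuration and its vector are *admissible* if the following two conditions hold.

**(I)** $P_k\ge0$ and $0\le\rho_c\le P_{\nu_c}$, with $\rho_c\le\rho_{c+1}$ whenever $\nu_c=\nu_{c+1}$.

**(II)** If $m\ge1$, then $i_1\ge l+a_{h_1}$, $\ i_{c+1}-i_c\ge H_c$ for $1\le c<m$, and $i_m\le A_{\epsilon_m}$.

The particle numbers come from a filtration of $M=\bigoplus_{h=1}^{p-1}M_{h,s}$. Fix an irrational $\delta$ with $k<2\delta<k+1$. Give each $L_n$ degree $1$, each mode of $\phi$ degree $\delta$, and each generator $|h,s\rangle$ degree $d_h=(k+1-a_h)/2$. Let $F_d$ be the span of all products of modes applied to generators with total degree at most $d$. The filtration is exhaustive, since the modes $\phi_0^\pm$ connect all the highest weight vectors. The vector (3.2) has degree $d_{h_0}+m\delta+l$, and for fixed $r$ this number determines $m$, $h_0$ and $l$.

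**Theorem 2.** *Let $r,s,L$ be arbitrary and let $b=\lceil rt\rceil$. The admissible vectors give a basis of $C_{r,s}(L,b)$. Those of degree at most $d$ give a basis of the span of the image of $F_d\cap M_{r,s}$. If $2\le r\le p-2$, the admissible vectors also give a basis of the complex space*

$$
M_{r,s}\Big/\Big(\sum_{i>A_+}\phi^+_iM_{r-1,s}+\sum_{i>A_-}\phi^-_iM_{r+1,s}\Big). \tag{3.4}
$$

The symmetry $(r,s,b)\to(p-r,p'-s,p'-b)$ gives a corresponding basis for $b=\lfloor rt\rfloor$.

**C. The identities**

Let $n_\alpha$ be the number of parts of $\nu$ equal to $\alpha$, and let $N_\alpha=n_\alpha+\dots+n_k$, so that $l=\sum N_\alpha$. Put $\iota_c=a_{h_1}+H_1+\dots+H_{c-1}$ and

$$
\mathcal Q=\sum_{\alpha=1}^k(N_\alpha^2+mN_\alpha)+\sum_{\alpha=a_{h_0}}^kN_\alpha+\sum_{c=1}^m\iota_c .
$$

Since $\sum_c(2c-1)\nu_c=\sum_\alpha N_\alpha^2$, this is the level of (3.2) when all $\rho_c=0$ and all $i_c=l+\iota_c$. Comparing Theorems 1 and 2 therefore gives, for $b=\lceil rt\rceil$,

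$$
B_{r,s}(L,b)=\sum_{\mathbf h}\ \sum_{\substack{n_1,\dots,n_k\ge0\\P_k\ge0}}q^{\mathcal Q}{m+A_{\epsilon_m}-l-\iota_m\brack m}\prod_{\alpha=1}^k{n_\alpha+P_\alpha\brack n_\alpha}. \tag{3.5}
$$

The first binomial is $1$ when $m=0$.

In the notation of [3] for $p'>2p$, our $k$, $P_\alpha$ and $m$ correspond to $\nu_0$, $m_\alpha$ and $m_{\nu_0+1}$. The sum over the heights takes the place of the remaining variables of [3].

**Corollary.** *Omit from (I) and (II) the inequalities that involve $P_\alpha$ or $A_\pm$. The resulting vectors (3.2) form a basis of $M_{r,s}$, for all $r$ and $s$. In particular, with $(q)_n=\prod_{i=1}^n(1-q^i)$,*

$$
\chi_{r,s}=\sum_{\mathbf h}\ \sum_{n_1,\dots,n_k\ge0}\frac{q^{\mathcal Q}}{(q)_m(q)_{n_1}\cdots(q)_{n_k}} .
$$

*Proof.* Fix a level. By Theorem 1(a), the map $\mathbb K\otimes M_{r,s}\to C_{r,s}(L,b)$ is bijective at that level for large $L$. The sets of admissible configurations increase under $L\to L+2$, and their union is the stated set. Now apply Theorem 2. ∎

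**Example.** Take $M(3,7)$ with $r=s=1$, $b=3$ and $L=6$. The admissible vectors are obtained from $|1,1\rangle$ by applying

$$
1;\qquad L_{-2},\ L_{-3},\ L_{-4},\ L_{-5};\qquad L_{-2}L_{-4},\ L_{-2}L_{-5},\ L_{-3}L_{-5};\qquad \phi_4^-\phi_0^+ .
$$

Their levels give $1+q^2+q^3+2q^4+q^5+q^6+q^7+q^8={6\brack2}-q{6\brack1}=B_{1,1}(6,3)$.

## 4. The bosonic recursion relations for conformal blocks

The $q$-Pascal rules give, for $L\ge1$ and either sign [3, sec. 4],

$$
B_{r,s}(L,b)=B_{r,s}(L-1,b+\epsilon)+q^{A_\epsilon}B_{r-\epsilon,s}(L-1,b-\epsilon). \tag{4.1}
$$

Also $B_{0,s}(L,0)=B_{p,s}(L,p')=0$, and $B_{r,s}(0,b)=\delta_{s,b}$ for $1\le b<p'$. We realize the second term of (4.1) by a mode of $\phi$. Intertwining operators play a similar role for principal subspaces in [15].

Appendix A shows that, along a path $\gamma$,

$$
\begin{aligned}
&\prod_{n=1}^L\Big(1-\frac z{w_n}\Big)^{1/2}\psi(w_L)\cdots\psi(w_1)\phi^\epsilon(z)\\
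&\qquad=\frac{c_\gamma\, z^{L/2}}{(w_1\cdots w_L)^{1/2}}\prod_{n=1}^L\Big(1-\frac{w_n}z\Big)^{1/2}\phi^\epsilon(z)\psi(w_L)\cdots\psi(w_1),
\end{aligned} \tag{4.2}
$$

with a complex constant $c_\gamma\ne0$.

Let $\Phi_i^\epsilon$ be the coefficient of $z^i$ in $\prod_n(1-z/w_n)^{1/2}\sum_{i'}\phi^\epsilon_{i'}z^{i'}$. It equals $\phi_i^\epsilon$ plus terms that raise the level by less than $i$.

Take the matrix element of (4.2) between $\langle r,b|$ and $v\in M_{r-\epsilon,s}$. By (2.1), the exponents of $z$ on the right are at most

$$
L/2+\Delta_{r,b}-\Delta_{r-\epsilon,b}-\Delta=A_\epsilon+\Delta_{r,s}-\Delta_{r-\epsilon,s}-\Delta . \tag{4.3}
$$

The top coefficient comes from $\langle r,b|\phi_0^\epsilon=\langle r-\epsilon,b|$. Hence

$$
\pi_r^{L,b}(\Phi^\epsilon_iv)=0\quad(i>A_\epsilon),\qquad \pi_r^{L,b}(\Phi^\epsilon_{A_\epsilon}v)_\gamma=\frac{c_\gamma\,\pi^{L,b}_{r-\epsilon}(v)_\gamma}{(w_1\cdots w_L)^{1/2}} . \tag{4.4}
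$$

**Lemma 4.1.** *Suppose that $\mathcal B\subset M_{r,s}$ has linearly independent images under $\pi_r^{L-1,b+\epsilon}$, and $\mathcal B'\subset M_{r-\epsilon,s}$ has linearly independent images under $\pi_{r-\epsilon}^{L-1,b-\epsilon}$. Then $\mathcal B\cup\Phi^\epsilon_{A_\epsilon}\mathcal B'$ has linearly independent images under $\pi_r^{L,b}$.*

*Proof.* Choose a nonzero maximal minor for each family, and extend the paths that index its columns by a last step to $b$. By (4.4), it suffices to prove that the square matrix on these columns with rows

$$
\pi_r^{L,b}(v)_\gamma\quad(v\in\mathcal B),\qquad c_\gamma\,\pi_{r-\epsilon}^{L,b}(v)_\gamma\quad(v\in\mathcal B')
$$

is nonsingular.

If $\gamma_{L-1}=b'$, the degree of $\pi_r^{L,b}(v)_\gamma$ in $w_L$ is at most $\Delta_{r,b}-\Delta_{r,b'}-\Delta_{1,2}$. The coefficient of that power is the corresponding entry of $\pi_r^{L-1,b'}(v)$. So the product of the determinants of the two diagonal blocks attains its degree bound.

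Every other term of the determinant uses equally many entries from the two off-diagonal blocks. Each such pair of entries changes the degree bound by

$$
(\Delta_{r,b+\epsilon}-\Delta_{r,b-\epsilon})-(\Delta_{r-\epsilon,b+\epsilon}-\Delta_{r-\epsilon,b-\epsilon})=-1 .
$$

The leading term therefore cannot cancel. ∎

**Proof of Theorem 1.** For $(r,b)$ in the range (3.1), put

$$
E_L(r,b)=\sum_Nq^N\dim V_N-\frac{B_{r,s}(L,b)}{1-q},
$$

and put $E_L(0,0)=E_L(p,p')=0$. Clearly $E_0=0$. Part (a) says that $E_L=0$.

Call a sign $\epsilon$ *usable* at $(r,b)$ if $E$ is defined at both $(r,b+\epsilon)$ and $(r-\epsilon,b-\epsilon)$. Lemma 4.1 and (4.1) then give the coefficientwise inequality

$$
E_L(r,b)\ \ge\ E_{L-1}(r,b+\epsilon)+q^{A_\epsilon}E_{L-1}(r-\epsilon,b-\epsilon). \tag{4.5}
$$

Write $[r,\sigma]$ for the pair $(r,r+\sigma)$, and let $\bar p=p'-p$.

- The sign $+$ leads to $[r,\sigma+1]$ and $[r-1,\sigma]$. It is usable when $\sigma<\bar p$ and either $r\ge2$ or $\sigma=0$.
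- The sign $-$ leads to $[r,\sigma-1]$ and $[r+1,\sigma]$. It is usable when $\sigma>0$ and either $r\le p-2$ or $\sigma=\bar p$.

Since $p\ge3$, some sign is usable at every pair. Induction on $L$ gives $E_L\ge0$.

By (4.5), $E_L[1,0]\le E_{L+1}[1,1]\le E_{L+2}[1,0]\le\cdots$. On the other hand,

$$
E_L(1,b)\le\frac{\chi_{1,s}-B_{1,s}(L,b)}{1-q},
$$

and the right side tends to zero coefficientwise. So $E$ vanishes at $[1,0]$ and $[1,1]$ for all $L$.

By (4.5) again, vanishing for all $L$ passes from a pair to both pairs reached by a usable sign. From $[1,1]$ the sign $-$ reaches every $[r,1]$, and then $[r,0]$ for $r\le p-2$. If $\bar p=1$, it also reaches $[p-1,0]$. From $[p-1,1]$ the sign $+$ reaches every $[r,\sigma]$ with $1\le\sigma<\bar p$, and, if $\bar p\ge2$, every $[r,\bar p]$ with $r\ge2$. These are exactly the allowed pairs, which proves (a).

For (b), note that a usable sign never leads to an excluded pair. By (a), (4.1) and Lemma 4.1, the members of $\mathcal B\cup\Phi^\epsilon_{A_\epsilon}\mathcal B'$ of level at most $N$ give a basis of $V_N$, for every $N$. Their top components thus give a basis of $C_{r,s}(L,b)$. ∎

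## 5. Properties of products of two fields

**Lemma 5.1.** *Let $1\le r,\ r+\epsilon\le p-1$ and $1\le s<p'$. Let $D\in\mathcal D$ be homogeneous, and let $e\ge0$ be an integer. Suppose that $DG^{r,s}_\epsilon$ is nonzero and has identity part $O((z_2-z_1)^{2e-2\Delta})$. Then $DG^{r,s}_{-\epsilon}\ne0$. If $\lambda_1$ is the lowest exponent of $z_1$ in $DG_\epsilon^{r,s}$ and $\lambda_2$ is the highest exponent of $z_2$ in $DG^{r,s}_{-\epsilon}$, then*

$$
\lambda_2-\lambda_1\ge e-t/2 .
$$

*Proof.* Restrict to $z_1=x^{1/2}$, $z_2=x^{-1/2}$. On homogeneous functions, $\ell_n$ acts as

$$
(x^{n/2}-x^{-n/2})\,x\partial_x+\text{const}\cdot(x^{n/2}+x^{-n/2}).
$$

So $D$ becomes a differential operator that is invariant under $x\to1/x$ and does not lower exponents at $x=1$. Up to a common power of $x^{1/2}$, its coefficients are Laurent polynomials.

By Gauss's connection formula, the identity part of $G_\epsilon$ is nonzero unless $t+\epsilon\theta$ is a nonpositive integer. That never happens for either sign, since the only possible integer values are $s$ and $p'-s$. The other part of $G_{-\epsilon}$ is nonzero, because $1-t-\epsilon\theta=1-\epsilon((r+\epsilon)t-s)\notin\mathbb Z$. Hence $G_{-\epsilon}$ is not an eigenvector of the monodromy around $1$. If $D$ killed $G_{-\epsilon}$, it would kill all its continuations, and so also $G_\epsilon$. Thus $DG_{-\epsilon}\ne0$.

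Consider the Wronskian

$$
R(x)=(x^{-1/2}-x^{1/2})^{t-2e}\bigl(DG_\epsilon\cdot x\partial_xDG_{-\epsilon}-DG_{-\epsilon}\cdot x\partial_xDG_\epsilon\bigr).
$$

At $x=0$ the exponents of $DG_\epsilon$ and $DG_{-\epsilon}$ differ by a noninteger. So $R$ is $x^n$ times an invertible power series, where $n=\lambda_1-\lambda_2+e-t/2$. By (2.5), $n$ is an integer.

At $x=1$ the span of the two functions has a basis with exponents in $2e-2\Delta+\mathbb Z_{\ge0}$ and $t/2+\mathbb Z_{\ge0}$. Since $(2e-2\Delta)+t/2-1=2e-t$, the function $R$ is holomorphic there.

Thus $R$ is single valued and holomorphic on $\mathbb C\setminus\{0\}$. By symmetry, $R(1/x)$ is a constant multiple of $R(x)$. If $n>0$, then $R$ vanishes at $0$ and $\infty$, and hence vanishes identically. This is impossible, so $n\le0$. ∎

We say that $f$ has *order $e$ at $v$* if $f$ kills every product of fewer than $e$ Virasoro modes applied to $v$. Let $T(z)=\sum_nL_nz^{-n-2}$.

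**Lemma 5.2.** *Let $f$ be a functional on $M_{r,s}$ of order $e$ at $v\in M_{r,s}$, and let $1\le r+\epsilon\le p-1$. Then $f(\phi^{-\epsilon}(z_2)\phi^\epsilon(z_1)v)$ has identity part $O((z_2-z_1)^{2e-2\Delta})$. If this matrix element vanishes, then $f({:}T(z)^e{:}\,v)=0$.*

*Proof.* The vector $\omega_i$ in (2.6) has level $i$ in $M_{1,1}$. It is therefore a combination of products of at most $i/2$ modes $L_{-n}$, $n\ge2$, applied to $|1,1\rangle$. So the modes of $Y(\omega_i,z)$ involve at most $i/2$ Virasoro factors, which gives the first claim.

In $M_{1,1}$, applying $L_{-1}$ does not increase the number of factors. Hence (2.4) shows that $tL_{-2}\omega_{2n-2}$ is a multiple of $\omega_{2n}$ modulo products of fewer than $n$ modes. By induction, $L_{-2}^e|1,1\rangle$ is a multiple of $\omega_{2e}$ modulo products of fewer than $e$ modes. The constant in (2.6) is nonzero, so the second claim follows. ∎

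The *weight* $\mu$ of a mode is the amount by which it raises $L_0$. For $k=0$, the next lemma is the quadratic reduction of [6], which was proved there by evaluating a determinant.

**Lemma 5.3.** *Let $f$ have order $k+1$ at $v\in M_{r,s}$. Among the nonzero numbers $f(\phi^{\epsilon_2}_{i_2}\phi^{\epsilon_1}_{i_1}v)$, take one for which the weight $\mu_1$ of $\phi^{\epsilon_1}_{i_1}$ is least. Then the weight $\mu_2$ of $\phi^{\epsilon_2}_{i_2}$ satisfies*

$$
\mu_2-\mu_1>k+1-t/2. \tag{5.1}
$$

*Proof.* The algebra $\mathcal D$ preserves functions of the form $(z_1z_2)^{\kappa'}(z_2-z_1)^\kappa S$, with $S$ a symmetric Laurent polynomial. In a homogeneous function of this form, the term with the lowest power of $z_1$ has $\mu_2-\mu_1\ge\kappa$.

If $\epsilon_1=\epsilon_2$, this applies with $\kappa=t/2$, and (5.1) follows from $t>k+1$.

If $\epsilon_1\ne\epsilon_2$ and $r\in\{1,p-1\}$, it applies with $\kappa=2k+2-2\Delta$, by Lemma 5.2. Then (5.1) follows from $t<k+2$.

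In the remaining case both orders of the signs exist. By Lemmas 5.1 and 5.2, the other order has a nonzero coefficient whose weights $\mu_1',\mu_2'$ satisfy $\mu_2'-\mu_1\ge k+1-t/2$. Since $\theta\notin\mathbb Z$, we have $\mu_1'\ne\mu_1$. Hence $\mu_1'>\mu_1$, and so $\mu_2>\mu_2'$. ∎

## 6. Counting at $q=1$

**Proposition 6.1.** *For $b=\lceil rt\rceil$, the number of admissible configurations equals the number of paths of length $L$ from $s$ to $b$.*

We use Laurent series in a new variable $x$. Define

$$
Q_{-1}=0,\qquad Q_0=1,\qquad Q_{\alpha+1}=x^{-1}Q_\alpha-Q_{\alpha-1},
$$

so that $Q_\alpha^2-1=Q_{\alpha-1}Q_{\alpha+1}$. Let $W(s')$ be the sum of $x^{L+1}$ over all paths of any length $L$ from $s'$ to $b$, and put $W(0)=W(p')=0$. Then

$$
x^{-1}W(s')=W(s'-1)+W(s'+1)+\delta_{s',b}\qquad(1\le s'<p'). \tag{6.1}
$$

**6.1 The modes of $\phi$**

Fix $h=h_0$, $l$ and $m\ge1$, and let $\mu_c$ be the weight of $\phi^{\epsilon_c}_{i_c}$. By (2.1), the condition $i_{c+1}-i_c\ge H_c$ is equivalent to

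$$
\mu_{c+1}-\mu_c>k+1-t/2. \tag{6.2}
$$

With $\xi_c=\mu_c+(c-1)(t/2-k-1)$, condition (II) becomes

$$
X_{\epsilon_1}\le\xi_1<\xi_2<\dots<\xi_m\le X'_{\epsilon_m}, \tag{6.3}
$$

where

$$
X_\epsilon=l+a_{h+\epsilon}+\Delta_{h+\epsilon,s}-\Delta_{h,s},\qquad X'_\epsilon=A_\epsilon+\Delta_{r,s}-\Delta_{r-\epsilon,s}+(m-1)(t/2-k-1).
$$

Integrality of the $i_c$ says that the $n$-th step of sign $\epsilon$ has $\xi\in X_\epsilon+(n-1)g+\mathbb Z$.

Put $s_j=\lceil jt\rceil$ and $s_{j+1}=s_j+k+1$. With $s'=s_h$ and $P=P_k$, direct substitution gives

$$
\begin{gathered}
X_+-X_-=ht-s',\qquad X'_+-X'_-=rt-b,\\
X'_++X'_--X_+-X_-=P-m+(m-2)g .
\end{gathered} \tag{6.4}
$$

Here $|s'-ht|<1$, and $P+km+s'-b$ is even.

Now let $h,s',m,P$ be any integers with $1\le h\le p-1$, $m\ge1$ and these last two properties. Equations (6.4) determine the four bounds up to a common translation. Let $\mathcal N_m(h,s',P)$ be the number of height sequences from $h$ to $r$, together with labels $\xi_c$, that satisfy (6.3) and the integrality condition.

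Let $\mathcal N_0(h,s',P)$ be $1$ if $h=r$ and $P\ge0$, and $0$ otherwise. In all cases put $\mathcal N_m=0$ if the parity condition fails, if $h\in\{0,p\}$, or if $m<0$.

For $m\ge1$, (6.3) gives $X_++X_-<2\xi_1+1$ and $X'_++X'_->2\xi_m-1$. Hence

$$
P>(m-2)(1-g)>-1 . \tag{6.5}
$$

In particular, **(II) implies $P_k\ge0$ when $m\ge1$.**

Let $\epsilon$ be the sign of $s'-ht$, so that $X_\epsilon<X_{-\epsilon}<X_\epsilon+1$. Unless the first step has sign $\epsilon$ and label $X_\epsilon$, we may replace $X_\epsilon$ by $X_\epsilon+1$. Otherwise we delete that step. This leaves an arbitrary sequence starting from $h+\epsilon$, with lower bounds $X_\epsilon+g$ and $X_{-\epsilon}$. For $m\ge2$ we obtain

$$
\mathcal N_m(h,s',P)=\mathcal N_m(h,s'-\epsilon,P-1)+\mathcal N_{m-1}\bigl(h+\epsilon,s'+\epsilon(k+1),P-1\bigr). \tag{6.6}
$$

For $m=1$ and $h+\epsilon=r$, the deleted step must satisfy $X_\epsilon\le X'_\epsilon$. By (6.4) this means $P\ge\epsilon(b-s')-k$. The right side is $0$, $1$ or $2$ and has the parity of $P$. Thus (6.6) holds for all $m\ge0$, except that $1$ must be added on the right in two cases:

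- $m=0$, $P=0$ and $(h,s')=(r,b)$;
- $m=1$, $P=0$, $h+\epsilon=r$ and $b=s'+\epsilon k$.

Put

$$
Z(h,s')=\sum_{m,P\ge0}\mathcal N_m(h,s',P)\,Q_k^{P-m+1}Q_{k+1}^{-P-1}.
$$

The summand has order $P+km+1$ in $x$, so $Z$ is a power series. It satisfies

$$
Q_{k+1}Z(h,s')=Q_kZ(h,s'-\epsilon)+Z\bigl(h+\epsilon,s'+\epsilon(k+1)\bigr)+\sum_{\alpha=0}^kQ_{k-\alpha}\,\delta_{s'+\epsilon\alpha,b}. \tag{6.7}
$$

To check the last term, note that the points $s'+\epsilon\alpha$ lie strictly between $ht$ and $(h+\epsilon)t$, and that $b$ is the least integer above $rt$. So $b$ occurs among them exactly in the two exceptional cases, with $\alpha=0$ and $\alpha=k$ respectively.

Now multiply (6.1) at $s'+\epsilon\alpha$ by $Q_{k-\alpha}$ and sum over $0\le\alpha\le k$. This shows that $W(s')$ also solves (6.7). The boundary values agree, because $s'+\epsilon(k+1)\in\{0,p'\}$ when $h+\epsilon\in\{0,p\}$. Both $Q_k/Q_{k+1}$ and $1/Q_{k+1}$ are divisible by $x$, so the solution is unique. Therefore

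$$
Z(h,s')=W(s'). \tag{6.8}
$$

**6.2 The modes of $U$**

We sum over the $n_\alpha$ by the method that Kirillov used to count Bethe states [16]. Fix $h=h_0$, $m$ and $P_k=P\ge0$, and let $L=P_0$ vary with the $n_\alpha$. From (3.3), $P_0\ge\dots\ge P_k$ and $P_{k+1}=P-m-1$, and

$$
P_{\alpha-1}-2P_\alpha+P_{\alpha+1}=2n_\alpha-\delta_{\alpha,a_h-1}\qquad(1\le\alpha\le k).
$$

Put $S_\alpha=Q_\alpha^{P_{\alpha+1}+1}Q_{\alpha+1}^{-P_\alpha-1}$, so that $S_0=x^{L+1}$. At fixed $P_\alpha$ and $P_{\alpha+1}$, the binomial theorem gives

$$
\sum_{n_\alpha\ge0}\binom{n_\alpha+P_\alpha}{n_\alpha}S_{\alpha-1}=Q_\alpha^{\delta_{\alpha,a_h-1}}S_\alpha .
$$

Summing over $n_1,\dots,n_k$ in turn, the choices allowed by (I) contribute $Q_{a_h-1}Q_k^{P-m}Q_{k+1}^{-P-1}$. By (6.8), the sum of $x^{L+1}$ over all $L$ and all admissible configurations is

$$
\frac{Q_{a_j-1}W(s_j)+Q_{a_{j+1}-1}W(s_{j+1})}{Q_k}. \tag{6.9}
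$$

If $j$ or $j+1$ does not label a generator, its term vanishes, since $Q_{-1}=W(0)=W(p')=0$.

Finally, $s=s_j+a_{j+1}=s_{j+1}-a_j$, and $b$ is not strictly between $s_j$ and $s_{j+1}$. On this interval, (6.9) and $W(s)$ solve the same homogeneous recursion in $s$ and have the same values at both ends. They are therefore equal, which proves Proposition 6.1. ∎

## 7. Construction of the quasi-particle basis

**7.1 Relations in the associated graded module**

In $\operatorname{gr}M=\bigoplus_dF_d/F_{<d}$, the $L_n$ commute with each other and with $\phi$. Those with $n\ge0$ act as zero, because they preserve each $F_d$.

**Lemma 7.1.** *In $\operatorname{gr}M$ we have $U(z)\phi^\epsilon(z)=0$ and $U(z)^{k+1}=0$. Each generator satisfies*

$$
L_{-1}^{a_h}|h,s\rangle=0,\qquad \phi_i^\epsilon|h,s\rangle=0\quad(i<a_{h+\epsilon}).
$$

*Proof.* The first relation is the top degree part of (2.3).

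For the second, let $v\in F_d$ and let $f$ kill $F_{<d+k+1}$. Then $f$ has order $k+1$ at $v$. It also kills $\phi^{-\epsilon}(z_2)\phi^\epsilon(z_1)v$, since $2\delta<k+1$. Now apply Lemma 5.2.

Suppose that there are two generators, with labels $h$ and $h'=h+\epsilon$. Then $a_h+a_{h'}=k+1$, which gives

$$
d_{h'}+a_{h'}-1<d_h+\delta<d_{h'}+a_{h'} .
$$

The vector $\omega_i=\phi^\epsilon_i|h,s\rangle$ has level $i$, so it lies in $F_{d_{h'}+i}$. The left inequality gives the relation for $\phi_i^\epsilon$. By (2.4) and induction, $L_{-1}^i|h',s\rangle$ is a multiple of $\omega_i$ modulo products of fewer than $i$ Virasoro modes applied to $|h',s\rangle$. For $i=a_{h'}$, the right inequality gives the relation for $L_{-1}$.

If there is one generator, the relation for $\phi_i^\epsilon$ concerns only $i<0$ and is trivial. The relation for $L_{-1}$ follows from $U^{k+1}=0$ when $a_h=k+1$. Otherwise $(h,a_h)$ is $(1,s)$ or $(p-1,p'-s)$, and it follows from the singular vector of sec. 2. ∎

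**7.2 Relations imposed by the conformal blocks**

A $\mathbb K$-linear functional on level $N$ of $C_{r,s}(L,b)$ is the level $N$ component of a $\mathbb K$-combination of blocks that vanishes below level $N$. Compose these functionals with all $\mathbb C$-linear maps $\mathbb K\to\mathbb C$. Let $\mathcal V$ be the span of the resulting complex functionals on $M_{r,s}$.

We will twice use the following remark. The lowest exponent of $z_1$ is a valuation on the fraction field of $\mathcal R(z_1,\dots,z_m)$.

> **(∗)** Let $\Theta\neq0$ be a polynomial in $y_1,\dots,y_J$ over this field that is divisible by $\prod_c(z_1-y_c)^{\nu_c}$. If all its coefficients have valuation at least $\lambda$, then the coefficient of its lexicographically least monomial has valuation at least $\lambda+\sum_c\nu_c$.

Indeed, by Gauss's lemma the coefficients of the quotient also have valuation at least $\lambda$.

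**Lemma 7.2.** *Let $f\in\mathcal V$ be nonzero, and let $\epsilon=\pm$.*

*(a) $f\phi^\epsilon_i=0$ for $i>A_\epsilon$.*

*(b) Let $f$ have order $e$ at $v\in M_{r,s}$. If $i$ is the least index with $f(\phi^{-\epsilon}(z_2)\phi_i^\epsilon v)\ne0$, then $i+e\le A_\epsilon$.*

*(c) If $f$ has order $l$ at $|r,s\rangle$, then $l\le A_\epsilon$.*

*For $2\le r\le p-2$, parts (b) and (c) hold for every nonzero functional that satisfies (a) for both signs.*

*Proof.* Part (a) follows from (4.4).

For (b), it is enough to write $f(\phi^{-\epsilon}(z_2)\phi^\epsilon(z_1)v)$ as $(z_1z_2)^\kappa DG_\epsilon$ in such a way that the exponents of $z_2$ in $(z_1z_2)^\kappa DG_{-\epsilon}$ are at most (4.3). Lemmas 5.1 and 5.2, with (2.1), then give $e-t/2\le A_\epsilon-i-t/2$.

If $2\le r\le p-2$, take $\kappa=0$, $G=G^{r,s}$ and the operator $D$ of sec. 2. Then $DG_{-\epsilon}=f(\phi^\epsilon(z_2)\phi^{-\epsilon}(z_1)v)$, and the required bound is (a).

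For general $r$, apply (4.2) twice. This gives

$$
\begin{aligned}
&\prod_{n,c}\Big(1-\frac{z_c}{w_n}\Big)^{1/2}\pi_r^{L,b}\bigl(\phi^{-\epsilon}(z_2)\phi^\epsilon(z_1)v\bigr)_\gamma\\
&\qquad=c'_\gamma\,(z_1z_2)^{L/2}\prod_{n,c}\Big(1-\frac{w_n}{z_c}\Big)^{1/2}\langle r,b|\phi^{-\epsilon}(z_2)\phi^\epsilon(z_1)\psi(w_L)\cdots\psi(w_1)v\rangle
\end{aligned}
$$

with $c'_\gamma\in\mathbb K$. Let $\mathcal D_-\subset\mathcal D$ be generated by the $\ell_n$ with $n<0$ and the symmetric polynomials in $z_1^{-1},z_2^{-1}$. By (2.2), each part of the right side of fixed total degree in $z_1,z_2$ lies in $\mathbb K\otimes(z_1z_2)^{L/2}\mathcal D_-G^{r,b}_\epsilon$.

Take a combination of blocks that vanishes below level $N$. The part of lowest possible total degree on the left is then the matrix element of its level $N$ component. Applying $\mathbb C$-linear maps $\mathbb K\to\mathbb C$, we obtain

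$$
f(\phi^{-\epsilon}(z_2)\phi^\epsilon(z_1)v)=(z_1z_2)^{L/2}DG^{r,b}_\epsilon,\qquad D\in\mathcal D_-\ \text{homogeneous}.
$$

The operator $D$ does not raise exponents of $z_2$. So the exponents in $(z_1z_2)^{L/2}DG^{r,b}_{-\epsilon}$ are at most the left side of (4.3), as required.

For (c), take $l$ maximal. If $1\le r-\epsilon\le p-1$, put $\Psi=\phi^\epsilon(z_1)|r-\epsilon,s\rangle$. Otherwise put $\Psi=\phi^{-\epsilon}(z_2)\phi^\epsilon(z_1)|r,s\rangle$. In both cases $|r,s\rangle$ is a coefficient of $\Psi$. So there is a least $l'\le l$ with

$$
\Theta=f\bigl(U(u_1)\cdots U(u_{l'})\Psi\bigr)\ne0 .
$$

This is a polynomial in the $u_c$. By the minimality of $l'$, the factors $U$ commute with each other and with $\phi$ inside $\Theta$, and (2.3) shows that $\Theta$ vanishes at $u_c=z_1$. The coefficient of its least monomial is thus a matrix element of one or two fields on a vector $v$. This $v$ is a product of $l'$ Virasoro modes applied to a highest weight vector.

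In the first case only modes $\phi_i^\epsilon$ with $i\ge l-l'$ contribute to $\Theta$, because $f$ has order $l$ at $|r,s\rangle$. By (∗), $f(\phi_i^\epsilon v)\neq0$ for some $i\ge l$, and (a) gives $l\le A_\epsilon$.

In the second case (∗) shows that the index $i$ of (b) is at least $l'$. Since $f$ has order $l-l'$ at $v$, part (b) gives $l\le A_\epsilon$. ∎

**7.3 Proof of Theorem 2**

Let $f\in\mathcal V$ be nonzero, and let $d$ be least with $f(F_d)\ne0$. We show that $f$ is nonzero on an admissible vector of degree $d$. Steps 1 and 2 follow the functional method of Feigin and Stoyanovsky [17].

*Step 1. Choice of $\nu$.* For some generator $|h_0,s\rangle$ and some $m,l$ with $d_{h_0}+m\delta+l=d$, the functions

$$
\Theta_{\mathbf h}=f\bigl(\phi^{\epsilon_m}(z_m)\cdots\phi^{\epsilon_1}(z_1)U(u_1)\cdots U(u_l)|h_0,s\rangle\bigr)
$$

are not all zero. They may be computed in $\operatorname{gr}M$. Moving the factors $U$ to the left shows that they are symmetric polynomials in the $u_c$.

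For a partition $\nu$ of $l$, let $\Theta^\nu_{\mathbf h}$ be obtained by setting $\nu_c$ of the variables equal to $y_c$, for each $c$. Choose the lexicographically greatest $\nu$ for which some $\Theta_{\mathbf h}^\nu\ne0$. Its parts are at most $k$, because $U^{k+1}=0$.

*Step 2. Factorization.* We claim that

$$
\Theta^\nu_{\mathbf h}=\prod_{c<c'}(y_{c'}-y_c)^{2\nu_{c'}}\ \prod_cy_c^{\nu_c+(\nu_c+1-a_{h_0})_+}\ \prod_{n,c}(z_n-y_c)^{\nu_c}\cdot\Theta'_{\mathbf h}. \tag{7.1}
$$

Here $\Theta'_{\mathbf h}$ is a polynomial in the $y_c$, symmetric in those with equal $\nu_c$.

The third product comes from $U(z)\phi(z)=0$. The second comes from $L_{-1}^{a_{h_0}}|h_0,s\rangle=0$.

For the first product, specialize only the first $c$ groups of variables, and let $u$ be one of the remaining variables. By the maximality of $\nu$, the result vanishes if the factor $U(y_c)^{\nu_c}U(u)$ is replaced by $U(y_c)^{\nu_c+1}$. Differentiating in $y_c$, it also vanishes if that factor is replaced by $U(y_c)^{\nu_c}U'(y_c)$. So it is divisible by $(u-y_c)^2$. Specializing the remaining groups proves (7.1).

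*Step 3. The degree bound.* We claim that

$$
\deg_{y_c}\Theta^\nu_{\mathbf h}\le L-\nu_c . \tag{7.2}
$$

If $y_c^e$ occurs, then $f(U_e^{(\nu_c)}v)\ne0$ for some $v\in F_{d-\nu_c}$. The functional $f$ has order $\nu_c$ at $v$. Choose $\epsilon$ with $1\le r+\epsilon\le p-1$. By Lemma 5.2, $f(\phi^{-\epsilon}_{e-i}\phi^\epsilon_iv)\ne0$ for some $i$. For the least such $i$, Lemma 7.2 gives

$$
e-i\le A_{-\epsilon},\qquad i+\nu_c\le A_\epsilon .
$$

Their sum is (7.2). Comparing (7.1) and (7.2) with (3.3), we find $\deg_{y_c}\Theta'_{\mathbf h}\le P_{\nu_c}$.

*Step 4. Choice of $\rho$.* Let $\prod_c y_c^{\rho_c}$ be the lexicographically least monomial that occurs in some $\Theta'_{\mathbf h}$. By symmetry and Step 3, the $\rho_c$ satisfy their inequalities in (I).

By (7.1), the least monomial occurring in the $\Theta^\nu_{\mathbf h}$ is $\prod_c y_c^{e_c}$, with $e_c$ as in (3.2). Its coefficients are the generating series of the numbers

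$$
f(\phi^{\epsilon_m}_{i_m}\cdots\phi^{\epsilon_1}_{i_1}v),\qquad v=U^{(\nu_1)}_{e_1}\cdots U^{(\nu_J)}_{e_J}|h_0,s\rangle . \tag{7.3}
$$

These numbers are therefore not all zero.

*Step 5. Choice of the modes of $\phi$.* Let $m\ge1$. By Lemma 7.1 and (∗), every nonzero number (7.3) has $i_1\ge l+a_{h_1}$. By Lemma 7.2(a), it has $i_m\le A_{\epsilon_m}$.

Choose a nonzero one whose weights $(\mu_1,\dots,\mu_m)$ are lexicographically least. This is possible because each $\mu_c$ ranges over a discrete set that is bounded below once the earlier weights are fixed.

Replacing two adjacent modes of $\phi$ by at most $k$ Virasoro modes lowers the degree, since $k<2\delta$. So Lemma 5.3 applies to each adjacent pair, with the other modes held fixed. It gives (6.2). Thus (II) holds, and $P_k\ge0$ follows from (6.5).

Now let $m=0$, so that $h_0=r$. If $r=j$, then $k+1-a_r=s-b$. If $r=j+1$, then $k+1-a_r=s_{j+1}-s\le b-s$. In both cases

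$$
P_k\ge L-2l-|s-b|=2\bigl(\min(A_+,A_-)-l\bigr).
$$

The right side is nonnegative by Lemma 7.2(c), because $f$ has order $l$ at $|r,s\rangle$.

*Conclusion.* We have found an admissible vector of degree $d$ on which $f$ is nonzero. Consequently, for every $d$, a functional on $C_{r,s}(L,b)$ that kills the admissible vectors of degree at most $d$ also kills the image of $F_d\cap M_{r,s}$. These vectors therefore span the same subspace as that image. In particular, all the admissible vectors together span $C_{r,s}(L,b)$.

By Proposition 6.1 and Theorem 1(a), the number of admissible configurations equals $\dim C_{r,s}(L,b)$. Their vectors are therefore a basis.

For $2\le r\le p-2$, the only property of $\mathcal V$ that we needed was Lemma 7.2(a). So the admissible vectors span (3.4). They are linearly independent there, because (3.4) maps to $C_{r,s}(L,b)$ by (4.4). ∎

## 8. Discussion

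**8.1 The case $p=2$**

Our proofs need the field $\phi_{2,1}$, which is absent for $p=2$. Bases at $L=\infty$ are known in that case [5]. The space $C_{1,s}(L,b)$ is still defined, but we have not determined its graded dimension. We also make no claim for the two pairs excluded after (3.1).

**8.2 Other values of $b$**

Theorem 2 and its mirror image cover $|b-rt|<1$. This reaches every module in the limit $L\to\infty$. For the other allowed $b$, iterating Theorem 1(b) gives explicit bases. We have not matched those bases term by term with the reflected polynomials $\tilde f_s$ of [3].

**8.3 The higher zones**

We have constructed operators for the $k+1$ types of quasi particles whose $q$-binomials become factors $1/(q)_n$ as $L\to\infty$. The rest of the continued fraction of $p'/p$ enters only through the weights $H_c$ of the height sequence. It would be interesting to find a further filtration that separates the remaining variables of [3].

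## Appendix A. Proof of the exchange relation

We show that, on $M_{r,s}$,

$$
(1-z/w)^{1/2}\,\psi^\eta(w)\phi^\epsilon(z)=c\,(z/w)^{1/2}(1-w/z)^{1/2}\,\phi^\epsilon(z)\psi^\eta(w) \tag{A.1}
$$

with a constant $c\ne0$.

Consider the matrix elements of $\psi^\eta(w)\phi^\epsilon(z)$ and $\phi^\epsilon(z)\psi^\eta(w)$ between $\langle r+\epsilon,s+\eta|$ and $|r,s\rangle$. They are homogeneous of the same degree. By (2.2) and (2.3), they solve the same second order equation in $z$ [11]. With $\theta'=\theta+\epsilon t-\eta$, its exponents are

$$
\tfrac12(1-t\pm\theta)\ \text{ at }0,\qquad -\tfrac12,\ \tfrac32-t\ \text{ at }w,\qquad t-\tfrac12\pm\tfrac12\theta'\ \text{ at }\infty .
$$

Up to a power of $w$, the first matrix element is therefore

$$
z^{(1-t+\epsilon\theta)/2}(1-z/w)^{-1/2}\,{}_2F_1\Big(\frac{\epsilon\eta-1}2,\ t+\epsilon\theta-\frac{1+\epsilon\eta}2;\ 1+\epsilon\theta;\ \frac zw\Big).
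$$

The hypergeometric factor is $1$ if $\eta=\epsilon$. If $\eta=-\epsilon$, it is $1-\frac{t+\epsilon\theta}{1+\epsilon\theta}\frac zw$, and $t+\epsilon\theta\ne0$.

In both cases this solution behaves like $z^{(1-t+\epsilon(\theta-\eta))/2}$ at infinity. That is the leading power of the second matrix element. Since $\theta'\notin\mathbb Z$, the leading power determines a series solution up to a constant. So the second matrix element is a nonzero multiple of the expansion of the first at infinity.

Any other pair of matrix elements is obtained from this pair by applying one and the same polynomial in the operators

$$
z^n\bigl(z\partial_z+(n+1)\Delta\bigr)+w^n\bigl(w\partial_w+(n+1)\Delta_{1,2}\bigr).
$$

These operators preserve each space $z^\kappa w^{\kappa'}(z-w)^{-1/2}\,\mathbb C[z^{\pm1},w^{\pm1}]$. This proves (A.1).

Applying (A.1) for $w_1,\dots,w_L$ in turn gives (4.2). At every stage each coefficient is a finite sum, because a field applied to a vector has exponents bounded below. ∎
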